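\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\Large\bf Entire solutions of the degenerate Monge-Amp\`ere\\[2mm] equation with a singular set of zero length.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the $C^2$ solutions of $u_{xx}u_{yy}-u_{xy}^2=0$ in the complement of any closed set of zero length. Each one is, in a unique way, the sum of a cylinder and countably many cones which bend on pairwise disjoint sets. Conversely, every such sum satisfying an explicit decay condition is a solution. For finitely many singular points this completes the classification of G\'alvez and Nelli, by removing their hypothesis that the solution is not affine on any half-strip. Every compact set of zero length is the singular set of a solution, and the classification fails for some totally disconnected compact sets of finite length. The classification holds for flat graphs in all dimensions. It has no analogue for $\det D^2u=0$ in $\R^n$, $n\ge3$: there, every finite set is the singular set of an analytic solution which is nowhere conical or cylindrical.
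\end{abstract}

\section{Introduction.}

By the cylinder theorem of Pogorelov \cite{P} and of Hartman and Nirenberg \cite{HN}, a function $u\in C^2(\R^2)$ satisfying
\begin{equation}\label{MA}
u_{xx}u_{yy}-u_{xy}^2=0
\end{equation}
is an affine function plus a function of one linear variable. Equation (\ref{MA}) says that the graph of $u$ is flat. In $\R^n$, flatness of the graph is expressed by
\begin{equation}\label{flat}
\operatorname{rank}D^2u\le1,
\end{equation}
and the same conclusion holds for the entire solutions of (\ref{flat}) \cite{HN}.

Entire solutions with singularities have been classified for the elliptic equation $\det D^2u=1$ (see \cite{GMM,JX}), and complete flat fronts in $\R^3$ are described in \cite{MU}. For (\ref{MA}), the closest work, and the strongest known to us, is that of G\'alvez and Nelli \cite{GN} on the finitely punctured plane; see \cite{LW} for a recent application. They showed that the non-umbilical part of the graph consists of pieces of cones and of one cylinder, and they listed the solutions with one or two singular points. With three or more points they classified the \emph{admissible} solutions, those which are not affine on any half-strip. The singular points are then the vertices of a convex polygon, which is surrounded by conical sectors. They left the remaining solutions unclassified, and asked for a counterpart in higher dimensions.

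Here we drop admissibility, the finiteness of the singular set and the restriction on the dimension. Section \ref{s2} collects the local facts. In Section \ref{s3} we prove the main result, Theorem \ref{main}. It states that, if $E\subset\R^n$ is closed and $\Hm^{n-1}(E)=0$, the solutions of (\ref{flat}) in $\R^n\setminus E$ are exactly the sums
$$u=c_0+c_1+c_2+\cdots$$
of a cylinder $c_0$ and of cones $c_i$ with axes in $E$, whose Hessians are non-zero on pairwise disjoint sets and tend to zero locally uniformly away from the axes. The decomposition is unique. The arguments of \cite{GN} rely on there being only finitely many possible endpoints for the rulings. We instead continue the solution through $E$ up to the focal set of the rulings, and then use a period argument to split off each cone, even when its axis is not isolated.

In Section \ref{s4} we return to the plane and write the conditions as explicit inequalities. This parametrizes all solutions with a compact singular set of zero length, in particular all solutions in the finitely punctured plane. We also show that every compact set of zero length is the singular set of a solution. Section \ref{s5} shows that zero length cannot be relaxed to finite length, even for totally disconnected sets. In Section \ref{s6} we consider the other extension of (\ref{MA}) to $\R^n$, namely $\det D^2u=0$, and show that the conical picture fails for every $n\ge3$.

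\section{Preliminaries.}\label{s2}

Throughout, $n\ge2$, $\Hm^d$ is the Hausdorff measure, and matrices carry the operator norm. We use the following standard facts. The first is a case of \cite[Theorem 7.7]{Mat}, and the second follows from the first with $k=1$.
\begin{itemize}
\item[(F1)] Let $A\subset\R^n$, $\Hm^{n-1}(A)=0$ and $1\le k\le n$. In each family of parallel $k$-planes, almost every plane $\Pi$ satisfies $\Hm^{k-1}(A\cap\Pi)=0$. For $k=1$ this means that $\Pi$ misses $A$.
\item[(F2)] The complement of a relatively closed $\Hm^{d-1}$-null set in a connected open subset of $\R^d$ is dense and connected.
\end{itemize}

Let $E\subset\R^n$ be closed with $\Hm^{n-1}(E)=0$, and let $u\in C^2(\R^n\setminus E)$ solve (\ref{flat}). The \emph{singular set} $\Sigma\subset E$ of $u$ is the closed set of points near which $u$ has no $C^2$ extension. Since $E$ has empty interior, $u$ extends uniquely to a $C^2$ solution on $\Omega=\R^n\setminus\Sigma$, and we always use this extension. We put
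$$\N=\{z\in\Omega:\ D^2u(z)\ne0\}.$$

Given an affine subspace $L$ of codimension two, we use polar coordinates $(\rho,\theta)$ around $L$. That is, for $p\in L$, the component of $z-p$ normal to $L$ is $\rho\,e(\theta)$, where $e(\theta)=(\cos\theta,\sin\theta)$ in an orthonormal basis of the normal plane. For $n=2$, $L$ is a point and we use the standard basis.

\begin{definition}
A \emph{cylinder} is a function $\ell(z)+\beta(\la z,\nu\ra)$, where $\ell$ is affine, $|\nu|=1$ and $\beta\in C^2(\R)$. A \emph{cone with axis $L$} is a function $\ell(z)+\rho\,\alpha(\theta)$, where $\ell$ is affine and $\alpha\in C^2(\R/2\pi\mathbb{Z})$. The \emph{bending set} $\N(c)$ of a cylinder or a cone $c$ is the open set where $D^2c\neq0$, the axis being excluded.
\end{definition}

The Hessians of these functions are, respectively,
\begin{align}
&g(\la z,\nu\ra)\,\nu\otimes\nu, && g=\beta'',\label{Hcyl}\\
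&\frac{h(\theta)}{\rho}\,e'(\theta)\otimes e'(\theta), && h=\alpha''+\alpha.\label{Hcone}
\end{align}
Every continuous $g$ occurs. A continuous $2\pi$-periodic $h$ occurs if and only if
\begin{equation}\label{period}
\int_0^{2\pi}h(\theta)\,e'(\theta)\,d\theta=0.
\end{equation}
Whether or not (\ref{period}) holds, the matrix field $H$ given by (\ref{Hcone}) satisfies
\begin{equation}\label{form}
H\,dz=h(\theta)\,e'(\theta)\,d\theta
\end{equation}
as an $\R^n$-valued $1$-form.

The next lemma is the classical local description of flat graphs (cf. \cite{HN,U}). It contains Massey's lemma \cite{Mas}, that the reciprocal of the curvature is affine along a ruling. We write $z=(x,y)\in\R\times\R^{n-1}$. Given $C^2$ functions $a:I\to\R$ and $b:I\to\R^{n-1}$ on an open interval $I$, we set
$$\Phi(s,y)=\big(a'(s)+\la b'(s),y\ra,\ y\big),\qquad J(s,y)=a''(s)+\la b''(s),y\ra .$$
Thus $J$ is the Jacobian determinant of $\Phi$.

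\begin{lemma}\label{local}
Let $u$ be a $C^2$ solution of (\ref{flat}) near $\bar z=(\bar x,\bar y)$, with $u_{xx}(\bar z)\neq0$. Then $(s,y)=(u_x,y)$ are $C^1$ coordinates near $\bar z$, ranging over the product $I\times B$ of an interval and a ball centered at $\bar y$, and there are $C^2$ functions $a,b$ on $I$ such that
\begin{equation}\label{leg}
sx-u=a(s)+\la b(s),y\ra .
\end{equation}
The inverse of this chart is $\Phi$, and
\begin{equation}\label{jet}
\nabla u\circ\Phi=(s,-b),\qquad D^2u\circ\Phi=J^{-1}\,(1,-b')\otimes(1,-b').
\end{equation}
Conversely, for any $C^2$ functions $a,b$ and any $(s,y)$ with $J(s,y)\ne0$, formula (\ref{leg}) and the local inverse of $\Phi$ define a germ $u_{s,y}$ of a $C^2$ solution at the point $\Phi(s,y)$, and this germ satisfies (\ref{jet}).
\end{lemma}

\begin{proof}
The first claim is the inverse function theorem. The function $v=sx-u$ satisfies $dv=x\,ds-\la u_y,dy\ra$, so it is of class $C^2$ in $(s,y)$. By (\ref{flat}),
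$$D_y^2v=-D^2_yu+u_{xx}^{-1}\,u_{xy}\otimes u_{xy}=0 .$$
This gives (\ref{leg}), $x=v_s=a'+\la b',y\ra$ and $u_y=-b$. Since $J\,ds=dx-\la b',dy\ra$, we obtain (\ref{jet}). Conversely, if $u$ is defined by (\ref{leg}) with $x=a'+\la b',y\ra$, then $du=s\,dx-\la b,dy\ra$. So $u$ is $C^2$ and (\ref{jet}) follows in the same way.
\end{proof}

\section{Global structure of the solutions.}\label{s3}

Let $E$, $u$, $\Sigma$, $\Omega$ and $\N$ be as in Section \ref{s2}, and let $\bar z\in\N$. After a rotation $u_{xx}(\bar z)\ne0$, and we take $I,a,b$ from Lemma \ref{local}. The maps $\Phi$ and $J$ are defined on all of $I\times\R^{n-1}$. Consider the open set
$$W=\{(s,y)\in I\times\R^{n-1}:\ J(s,y)/J(s,\bar y)>0\}.$$
Its slice $W_s$ is $\R^{n-1}$ if $b''(s)=0$, and an open half-space containing $\bar y$ otherwise. We first show that the local formula is valid on the whole of $W$.

\begin{lemma}\label{cont}
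For every $(s,y)\in W$, the point $\Phi(s,y)$ lies in $\Omega$, and the germ of $u$ at this point is $u_{s,y}$.
\end{lemma}

\begin{proof}
Since $\Phi$ is a local $C^1$ diffeomorphism on $W$, the set $A=W\cap\Phi^{-1}(\Sigma)$ is relatively closed and $\Hm^{n-1}$-null. By (F1) and (F2), for almost every $s$ the set $W_s\setminus A_s$ is connected and dense in $W_s$. Fix such an $s$, and let $G$ be the set of those $y\in W_s\setminus A_s$ for which the germ of $u$ at $\Phi(s,y)$ is $u_{s,y}$. This set is open and contains $\bar y$.

Suppose that $y_k\in G$ and $y_k\to y_*\in W_s\setminus A_s$. By continuity, $u_x=s$ and $u_{xx}=1/J(s,y_*)\ne0$ at $\Phi(s,y_*)$. So Lemma \ref{local} applies at this point and gives functions $a_*,b_*$ defined near $s$. For large $k$, both pairs $(a,b)$ and $(a_*,b_*)$ satisfy (\ref{leg}) in a neighborhood of $(s,y_k)$. Hence they coincide near $s$, and $y_*\in G$. It follows that $G=W_s\setminus A_s$.

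Now let $(s,y)\in W$ be arbitrary, and let $O\subset W$ be a neighborhood on which $\Phi$ is a diffeomorphism. We have shown that the $C^2$ function $u_{s,y}$ agrees with $u$ on a dense subset of $\Phi(O)$. By continuity they agree on $\Phi(O)\cap\Omega$. Thus $u$ has a $C^2$ extension to $\Phi(O)$, which means that $\Phi(O)\subset\Omega$.
\end{proof}

The \emph{ruling} through $z\in\N$ is the connected component of $\Omega\cap(z+\ker D^2u(z))$ which contains $z$. For $n=2$ and $E$ finite, the following proposition is contained in \cite[Section 3]{GN}.

\begin{proposition}\label{rulings}
The rulings form a partition of $\N$. Each of them is a hyperplane, or an open half-hyperplane whose boundary lies in $\Sigma$. Let $\N_0$ be the union of the rulings which are hyperplanes, and $\N_L$ the union of those with boundary $L$. Then $\N_0$ and all the sets $\N_L$ are open. Moreover, $D^2u$ has the form (\ref{Hcyl}) on $\N_0$ and the form (\ref{Hcone}) on $\N_L$.
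\end{proposition}

\begin{proof}
By Lemma \ref{cont}, $\Phi(W)$ is an open subset of $\N$ on which (\ref{jet}) holds. If $b''(s)\ne0$, then $L(s)=\Phi(\{s\}\times\partial W_s)$ is an affine subspace of codimension two, depending continuously on $s$. Since $J=0$ on $\{s\}\times\partial W_s$, the Hessian of $u$ is unbounded near each point of $L(s)$, and so $L(s)\subset\Sigma$. Thus, for every $s\in I$, the set $\Phi(\{s\}\times W_s)$ is the ruling through each of its points. This proves the first two assertions.

We claim that $L(s)$ is locally constant on the open set $\{b''\ne0\}$. Fix $s_1$ in this set. For $q\in L(s_1)$, let $\Pi_q$ be the $2$-plane through $q$ orthogonal to $L(s_1)$. For $s$ in an interval around $s_1$, the subspace $L(s)$ is transversal to all these planes, and $s\mapsto L(s)\cap\Pi_q$ is a continuous path in $\Sigma\cap\Pi_q$. By (F1), $\Hm^1(\Sigma\cap\Pi_q)=0$ for a dense set of points $q$, and for these $q$ the path is constant. Hence $L(s)$ contains a dense subset of $L(s_1)$, and the claim follows.

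Let $I'$ be a component of $\{b''\ne0\}$. For $s\in I'$, the affine functions $J(s,\cdot)/J(s,\bar y)$ have the same zero set, and they all equal $1$ at $\bar y$. So their gradient $b''(s)/J(s,\bar y)$ is a non-zero constant on $I'$. By continuity, $I'$ has no endpoint in $I$. Therefore either $b''\equiv0$, or all the rulings in $\Phi(W)$ have the same boundary. This shows that $\N_0$ and the sets $\N_L$ are open.

Finally, the vector $(1,-b'(s))$ is normal to the ruling. Along a complete ruling $J$ is constant, and along a ruling with boundary $L$ it is proportional to the distance to $L$. Complete rulings are parallel, because they are disjoint. The last assertion now follows from (\ref{jet}).
\end{proof}

Being open and pairwise disjoint, only countably many of the sets $\N_L$ are non-empty. We call them $\N_1,\N_2,\dots$, with axes $L_1,L_2,\dots$, and we let $\Lambda\subset\Sigma$ be the closure of $\bigcup_i L_i$. For $i\ge0$, let $H_i$ be equal to $D^2u$ on $\N_i$ and to zero elsewhere. Then $H_0$ is given by (\ref{Hcyl}) for some function $g$, and $H_i$, $i\ge1$, is given by (\ref{Hcone}) for some function $h_i$. On $\Omega$ we have $D^2u=\sum_{i\ge0}H_i$.

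\begin{lemma}\label{decay}
The functions $g$ and $h_i$ are continuous. If there are infinitely many axes, then $\sup_K|H_i|\to0$ as $i\to\infty$, for every compact set $K\subset\R^n\setminus\Lambda$.
\end{lemma}

\begin{proof}
Each $H_i$ is continuous on $\Omega$. At a point of $\N$ this holds because all the sets $\N_j$ are open, and at a point of $\Omega\setminus\N$ because $|H_i|\le|D^2u|$. Every half-hyperplane contains points of $\Omega$, since $\Hm^{n-1}(\Sigma)=0$. So $g$ and $h_i$ are continuous.

If the second assertion fails, there are $\delta>0$, distinct indices $i_k\geq1$ and points $z_k\in K\cap\N_{i_k}$ with $|D^2u(z_k)|\ge\delta$. Let $d=\operatorname{dist}(K,\Lambda)$. The ruling through $z_k$ contains the open $(n-1)$-disk $D_k$ of center $z_k$ and radius $d$. By (\ref{Hcone}), $|D^2u|\ge\delta/2$ on $D_k$. A subsequence of these disks converges to an $(n-1)$-disk, which contains a point $z\in\Omega$. Write $z=\lim z_k'$ with $z_k'\in D_k$. Then $|D^2u(z)|\ge\delta/2$, so $z$ lies in one of the open sets $\N_j$. This set contains $z'_k$ for all large $k$, which is impossible because the $i_k$ are distinct.
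\end{proof}

\begin{lemma}\label{close}
Each $h_i$ satisfies (\ref{period}).
\end{lemma}

\begin{proof}
Denote by $m_i\in\R^n$ the integral in (\ref{period}) for $h_i$. Choose a $2$-plane $\Pi$ which is transversal to every $L_i$, misses every $L_i\cap L_j$ with $i\neq j$, and satisfies $\Hm^1(\Sigma\cap\Pi)=0$. For $n=2$ we take $\Pi=\R^2$. For $n\geq3$, a generic direction is transversal to all the $L_i$, and almost every plane with this direction will do, by (F1) and because $\dim(L_i\cap L_j)\le n-3$. The points $p_i=L_i\cap\Pi$ are distinct.

Fix $j$. For almost every $r>0$, the circle $\gamma_r\subset\Pi$ of center $p_j$ and radius $r$ misses $\Sigma$. It winds $\pm1$ times around $L_i$ if $|p_i-p_j|<r$, and zero times otherwise. By (\ref{form}), the integral $\oint_{\gamma_r}H_i\,dz$ equals $\pm m_i$ in the first case and $0$ in the second. The forms $H_0\,dz$ and $D^2u\,dz$ are exact, so their integrals vanish. Moreover, the sets $\N_i$ being disjoint,
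$$\sum_{i\geq 0}\oint_{\gamma_r}|H_i|\,|dz|=\oint_{\gamma_r}|D^2u|\,|dz|<\infty .$$
Therefore $\sum_{|p_i-p_j|<r}\pm m_i=0$, and this series converges absolutely. In particular
$$|m_j|\le\sum_{0<|p_i-p_j|<r}|m_i| .$$
The right-hand side tends to zero with $r$, by dominated convergence. So $m_j=0$.
\end{proof}

We can now state and prove the classification.

\begin{theorem}\label{main}
Let $E\subset\R^n$, $n\ge2$, be closed with $\Hm^{n-1}(E)=0$, and fix a point $o\notin E$. Let $c_0$ be a cylinder, and let $c_1,c_2,\dots$ be an empty, finite or infinite sequence of non-affine cones with distinct axes $L_i\subset E$, normalized by $c_i(o)=0$ and $\nabla c_i(o)=0$ for $i\ge1$. Let $\Lambda$ be the closure of $\bigcup_iL_i$. Assume that:
\begin{itemize}
\item[(i)] the bending sets $\N(c_0),\N(c_1),\N(c_2),\dots$ are pairwise disjoint;
\item[(ii)] if the sequence is infinite, then $\sup_K|D^2c_i|\to0$ for every compact set $K\subset\R^n\setminus\Lambda$.
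\end{itemize}
Then the series
\begin{equation}\label{sum}
u=c_0+\sum_{i\ge1}c_i
\end{equation}
converges in $C^2_{\rm loc}(\R^n\setminus\Lambda)$, and in the Lipschitz norm on every ball. Its sum is a solution of (\ref{flat}) with singular set exactly $\Lambda$.

Conversely, every $C^2$ solution of (\ref{flat}) in $\R^n\setminus E$ has a representation of this kind, which is unique up to the order of the cones. In particular, every solution extends to a locally Lipschitz function on $\R^n$.
\end{theorem}

\begin{proof}
\emph{The series defines a solution.} By (i), at each point of $\R^n\setminus\Lambda$ at most one of the Hessians $D^2c_i$ is non-zero. So, by (ii), $\sum D^2c_i$ converges locally uniformly in $\R^n\setminus\Lambda$, and its sum has rank at most one. This open set is connected by (F2), so the normalization at $o$ gives the convergence of (\ref{sum}) in $C^2_{\rm loc}$.

Each $L_j$ lies in the closure of $\N(c_j)$. Hence, by (i), the open sets $\N(c_i)$ do not meet any axis, and so they miss $\Lambda$. On $\N(c_i)$, $i\geq1$, we have $D^2u=D^2c_i$, and this is unbounded near each point of $L_i$. Thus the singular set of $u$ is $\Lambda$.

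\emph{Uniqueness.} For $u$ given by (\ref{sum}), the set $\N$ is the union of the sets $\N(c_i)$. The rulings contained in $\N(c_0)$ are hyperplanes, and those contained in $\N(c_i)$, $i\ge1$, have boundary $L_i$. So the axes and the fields $D^2c_i=H_i$ are determined by $u$. The normalization then determines each $c_i$, $i\ge1$, and hence $c_0$.

\emph{Existence of the representation.} Let $u$ be any solution. By Lemmas \ref{decay} and \ref{close}, there are normalized cones $c_i$ with $D^2c_i=H_i$. There is also a cylinder $c_0$ with $D^2c_0=H_0$, having the same value and gradient as $u$ at $o$. Conditions (i) and (ii) hold by Proposition \ref{rulings} and Lemma \ref{decay}. The sum (\ref{sum}) has the same Hessian as $u$ on the connected set $\Omega$, and the same value and gradient at $o$. So it equals $u$.

\emph{Convergence in the Lipschitz norm.} Let $B$ be an open ball containing $o$. Every ruling which meets $B$ contains a closed $(n-1)$-disk of radius $1$ whose center is at distance at most $2$ from $B$. The family of all disks with this radius and such a center is compact. By (F1), each of them is crossed transversally, at an interior point, by a compact segment contained in $\Omega$, and this segment also meets all nearby disks. Hence there are finitely many compact segments $\sigma_1,\dots,\sigma_m\subset\Omega$ such that every ruling which meets $B$ meets one of them.

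For $i\geq1$, let $\Theta_i$ be the connected set of values taken on $B\setminus L_i$ by the polar angle around $L_i$. The gradient of $c_i$ is a function of this angle, it has derivative $h_ie'$, and it vanishes at $o$. Each angle in $\Theta_i$ where $h_i\ne0$ is attained on some $\sigma_l$. Therefore, by (\ref{form}),
$$\sum_{i\ge1}\sup_{B\setminus L_i}|\nabla c_i|\le\sum_{i\ge1}\int_{\Theta_i}|h_i|\,d\theta\le\sum_{i\ge1}\sum_{l=1}^m\int_{\sigma_l}|H_i|\,|dz|\le\sum_{l=1}^m\int_{\sigma_l}|D^2u|\,|dz|<\infty .\qedhere$$
\end{proof}

The second part of the following corollary was proved in \cite[Theorem 1]{GN} for finite sets in the plane.

\begin{corollary}\label{cor}
Let $E\subset\R^n$ be closed with $\Hm^{n-1}(E)=0$, and let $u$ be a $C^2$ solution of (\ref{flat}) in $\R^n\setminus E$.
\begin{enumerate}
\item If $E$ contains no affine subspace of codimension two (for instance, if $n\ge3$ and $E$ is compact), then $u$ is a cylinder.
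\item If $u$ is real analytic in $\R^n\setminus E$, then $u$ is a cylinder or a single cone.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part is immediate. For the second, suppose that a cone $c_1$ appears in (\ref{sum}). The identities $D^2u(z)(z-p)=0$, $p\in L_1$, hold on $\N(c_1)$. By analyticity, (F2) and continuity, they hold on $\Omega$. So the hyperplane of every ruling contains $L_1$. Any other non-empty bending set would contain rulings in two different hyperplanes, whose intersection is empty or is an axis $L_i\neq L_1$. This is impossible, and so $u-c_1$ is affine.
\end{proof}

\begin{example}
For $n\ge3$ the axes need not be parallel. In $\R^3$, the wedges
$$\{z_2>0>z_3\},\qquad\{z_3>0>z_1\},\qquad\{z_1>0>z_2\}$$
are pairwise disjoint. Each one contains the bending set of a non-affine cone whose axis is the edge of the wedge, since (\ref{period}) imposes only two linear conditions on $h$. The sum of these three cones is a solution of (\ref{flat}) whose singular set is the union of the coordinate axes.
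\end{example}

\section{Entire solutions with a compact singular set.}\label{s4}

In this section $n=2$, so that the axes are points, which we call \emph{vertices}. We first make the conditions of Theorem \ref{main} explicit.

\begin{theorem}\label{plane}
Let $\Sigma\subset\R^2$ be compact with $\Hm^1(\Sigma)=0$. Modulo affine functions, the solutions of (\ref{MA}) with singular set $\Sigma$ correspond bijectively, through (\ref{Hcyl}), (\ref{Hcone}) and (\ref{sum}), to the following data: a finite or countable dense subset $\{p_i\}$ of $\Sigma$, a continuous $2\pi$-periodic function $h_i\not\equiv0$ for each $p_i$, and a field $g(\la z,\nu\ra)\,\nu\otimes\nu$ with $g$ continuous, such that:
\begin{enumerate}
\item each $h_i$ satisfies (\ref{period});
\item if $i\ne j$, $h_i(\theta)h_j(\varphi)\ne0$ and $\sin(\varphi-\theta)>0$, then
$$\max\big\{\la p_j-p_i,e'(\theta)\ra,\ \la p_j-p_i,e'(\varphi)\ra\big\}\ge0;$$
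\item if $g(t)h_i(\theta)\ne0$, then $\big(t-\la p_i,\nu\ra\big)\la e(\theta),\nu\ra\le0$;
\item if $\Sigma$ is infinite, then $\sup|h_i|\to0$.
\end{enumerate}
In particular, the solutions with singular points $p_1,\dots,p_k$ are parametrized by the data $g,\nu,h_1,\dots,h_k$ satisfying 1, 2 and 3.
\end{theorem}

\begin{proof}
We check that 2 and 3 together are equivalent to (i), and that 4 is equivalent to (ii). Bending sets are open. So if two of them meet, they meet at some point where their rulings are not parallel.

Suppose $\sin(\varphi-\theta)>0$, and write $p_j-p_i=s\,e(\theta)-t\,e(\varphi)$. The open rays from $p_i$ and $p_j$ with directions $e(\theta)$ and $e(\varphi)$ meet if and only if $s>0$ and $t>0$. The two inner products in 2 are $-t\sin(\varphi-\theta)$ and $-s\sin(\varphi-\theta)$. So 2 says that the sets $\N(c_i)$, $i\geq1$, are pairwise disjoint. Similarly, the ray from $p_i$ with direction $e(\theta)$ crosses the line $\la z,\nu\ra=t$ transversally if and only if the product in 3 is positive.

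If $K$ is compact and misses $\Sigma$, then $\sup_K|D^2c_i|\le\sup|h_i|/\operatorname{dist}(K,\Sigma)$. If $K$ is a circle of radius $R$ enclosing $\Sigma$, then $\sup|h_i|\le2R\sup_K|D^2c_i|$. Thus 4 is equivalent to (ii).
\end{proof}

\begin{example}
Let $p_1,\dots,p_k$, $k\ge3$, be the consecutive vertices of a convex polygon, in either orientation. Take $g=0$, and let $h_i$ vanish outside the arc of directions between $p_i-p_{i-1}$ and $p_{i+1}-p_i$. The corresponding open sectors are pairwise disjoint, so any such functions $h_i\not\equiv0$ satisfying (\ref{period}) give a solution. This solution is admissible exactly when each set $\{h_i\ne0\}$ is dense in its arc. By \cite[Theorem 4]{GN}, these are all the admissible solutions with $k\ge3$ singular points.
\end{example}

Without admissibility, there is no restriction at all on the position of the singularities. This rests on the following lemma, in which a sector is the unbounded region between two rays with a common origin.

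\begin{lemma}\label{sectors}
Let $E\subset\R^2$ be a non-empty compact set with $\Hm^1(E)=0$. Then there is a finite or countable family of pairwise disjoint open sectors whose vertices are distinct and form a dense subset of $E$.
\end{lemma}

\begin{proof}
Call a non-empty closed convex set $G$ a \emph{cell} if there is a non-empty open arc $A$ such that $G+\lambda e(\theta)\subset G$ for all $\theta\in A$ and $\lambda\geq0$. A cell is the closure of its interior. Let $B_1,B_2,\dots$ be the open disks with rational center and radius which meet $E$. We add sectors one at a time, keeping the following property: the sectors are pairwise disjoint, they miss $E$, and the complement of their union is a finite union of cells with disjoint interiors. At the start there is no sector, and the only cell is $\R^2$.

At step $m$, we do nothing if $B_m$ already contains a vertex. Otherwise, choose $q\in E\cap B_m$ and a cell $G\ni q$, with arc $A$. The radial projection from $q$ is locally Lipschitz away from $q$, so the image of $E\setminus\{q\}$ has measure zero. Hence there is $\theta_0\in A$ such that the ray from $q$ with direction $e(\theta_0)$ meets $E$ only at $q$. Let
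$$C=\{\lambda e(\theta):\ \lambda\ge0,\ |\theta-\theta_0|\le\delta\}.$$
Since $E$ is compact, we can choose $\delta\in(0,\pi/4)$ so that $(q+C)\cap E\subset B_m$ and $[\theta_0-2\delta,\theta_0+2\delta]\subset A$. Let $p$ maximize $\la\cdot,e(\theta_0)\ra$ on $(q+C)\cap E$. Then $p\in B_m$, $p+C\subset G$ and $(p+C)\cap E=\{p\}$.

The new sector $S$ is the interior of $p+C$. It lies in the interior of $G$, so it misses the previous sectors and the other cells. The ray from $p$ with direction $-e(\theta_0)$ divides $\R^2\setminus S$ into two closed convex sectors $T^+$ and $T^-$. The sets $G\cap T^+$ and $G\cap T^-$ are cells, with arcs $(\theta_0+\delta,\theta_0+2\delta)$ and $(\theta_0-2\delta,\theta_0-\delta)$, and their union is $G\setminus S$. Replacing $G$ by these two cells restores the property. In the end, every $B_m$ contains a vertex.
\end{proof}

\begin{theorem}\label{real}
Every compact set $E\subset\R^2$ with $\Hm^1(E)=0$ is the singular set of a solution $u\in C^\infty(\R^2\setminus E)$ of (\ref{MA}).
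\end{theorem}

\begin{proof}
We may assume $E\neq\emptyset$. Let $S_i$ be the sectors of Lemma \ref{sectors}. Since (\ref{period}) consists of two linear conditions, there is a smooth $h_i\not\equiv0$ which satisfies it and is supported in the open arc of directions of $S_i$. We scale it so that $\|h_i\|_{C^i}\le2^{-i}$. With $c_0=0$, conditions (i) and (ii) of Theorem \ref{main} hold, and $\Lambda=E$. By (\ref{Hcone}), all the derivatives of $\sum D^2c_i$ converge locally uniformly outside $E$.
\end{proof}

Compactness is needed here. By Theorem \ref{main}, a non-empty singular set of zero length misses some open sector. So $\mathbb{Z}^2$, for example, is not the singular set of any solution.

\section{Entire solutions with a singular set of positive length.}\label{s5}

We now show that the hypothesis $\Hm^{n-1}(E)=0$ is sharp. Totally disconnected sets also give counterexamples in the related removability problem for convex functions; see \cite{PR}.

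\begin{theorem}\label{sharp}
There exist a totally disconnected compact set $E\subset\R^2$ with $\Hm^1(E)<\infty$ and a solution $w\in C^\infty(\R^2\setminus E)$ of (\ref{MA}) which vanishes outside a compact set, and whose Hessian is not identically zero. In particular, $w$ has no representation as in Theorem \ref{main}.
\end{theorem}

\begin{proof}
We construct finite families $\mathcal F_k$ of pairwise disjoint closed rectangles $Q=X_Q\times Y_Q$. Each rectangle carries a smooth function $f_Q:\R\to\R$ with compact support in the interior of $X_Q$. The family $\mathcal F_0$ consists of $[0,1]^2$, with any such function $f\not\equiv0$.

Given $Q\in\mathcal F_k$, cover the interior of $X_Q$ by the interiors of finitely many closed subintervals of $X_Q$, each of length at most $2^{-k-1}$, and of total length at most $|X_Q|+|Y_Q|/2$. Pair them with pairwise disjoint closed subintervals of $Y_Q$, each of length at most $2^{-k-1}$, and of total length at most $|Y_Q|/2$. The resulting rectangles $Q'\subset Q$ are the members of $\mathcal F_{k+1}$ inside $Q$. A smooth partition of unity gives functions $f_{Q'}$ with $\sum_{Q'\subset Q}f_{Q'}=f_Q$.

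Let $K_k$ be the union of the rectangles of $\mathcal F_k$, and $E_0=\bigcap_kK_k$. These rectangles are disjoint, their sides are at most $2^{-k}$, and $\sum_{Q\in\mathcal F_k}(|X_Q|+|Y_Q|)\le2$ by induction. So $E_0$ is totally disconnected and $\Hm^1(E_0)\le2$. Define
$$u_k(x,y)=\sum_{Q\in\mathcal F_k}f_Q(x)\,\mathbf 1_{\{y>\max Y_Q\}} .$$
Outside $K_k$, this function is smooth and $\partial_yu_k=0$. Moreover, $u_{k+1}=u_k$ outside $K_k$. Indeed, let $(x,y)\notin Q\in\mathcal F_k$. If $x\notin X_Q$, then $f_Q$ and all the $f_{Q'}$, $Q'\subset Q$, vanish at $x$. Otherwise $y$ lies above all of $Y_Q$ or below all of it, and we use $\sum f_{Q'}=f_Q$.

Thus the $u_k$ define a function $u\in C^\infty(\R^2\setminus E_0)$ with $u_y=0$, which equals $f(x)\mathbf 1_{\{y>1\}}$ outside $[0,1]^2$. Put
$$w(x,y)=u(x,y)-u(x,y-2),\qquad E=E_0\cup\big(E_0+(0,2)\big).$$
Then $w_y=0$, so $w$ solves (\ref{MA}). It vanishes outside $[0,1]\times[0,3]$, and it equals $f(x)$ for $1<y<2$. So the set where $D^2w\ne0$ is non-empty and bounded, whereas a non-empty bending set contains a strip or a sector.
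\end{proof}

Taking products with $\R^{n-2}$ gives counterexamples in $\R^n$ in which $E$ has locally finite $\Hm^{n-1}$ measure.

\section{Entire solutions of $\det D^2u=0$ in higher dimensions.}\label{s6}

For $n\geq3$, the equation $\det D^2u=0$ is weaker than (\ref{flat}), and it has entire solutions which are not cylinders, as Sacksteder's example shows \cite{S}. One could still hope that isolated singularities are conical, or that an analytic solution has at most one of them, as in the plane. Both statements are false. As in Sacksteder's example, the rulings of our solutions fill $\R^n$ with disjoint lines; see \cite{H} for such fibrations of $\R^3$. We make the fibration degenerate at prescribed points.

We call $u$ \emph{conical} on an open set if $D^2u(z)(z-p)=0$ there for a fixed point $p$, and \emph{cylindrical} if $D^2u(z)v=0$ there for a fixed vector $v\ne0$.

\begin{theorem}\label{high}
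Let $n\ge3$ and let $P\subset\R^n$ be a non-empty finite set. There is a function $u\in C^1(\R^n)$, real analytic in $\R^n\setminus P$, such that:
\begin{enumerate}
\item $D^2u$ has rank $n-1$ in $\R^n\setminus P$, and in particular $\det D^2u=0$;
\item $D^2u$ is unbounded near each point of $P$;
\item $u$ is neither conical nor cylindrical on any non-empty open set.
\end{enumerate}
\end{theorem}

\begin{proof}
The statement is invariant under linear changes of variables. So we may assume that the points of $P$ are $(a_k,-d_k,g_k,\tau_k)\in\R\times\R\times\R^{n-3}\times\R$, with the $d_k$ distinct. For the same reason, it suffices to treat the points
$$p_k=(\eps a_k,\,-d_k,\,\eps g_k,\,\eps\tau_k)$$
for one value $\eps>0$. For $n=3$, all the variables in $\R^{n-3}$ are to be omitted.

By Hermite interpolation, there are rational functions $\beta:\R\to\R$ and $\gamma:\R\to\R^{n-3}$, bounded on $\R$, with
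$$\beta(d_k)=a_k-d_k\tau_k,\qquad\beta'(d_k)=-\tau_k,\qquad\gamma(d_k)=g_k .$$
Write $y=(y_1,y_2,\zeta)\in\R\times\R\times\R^{n-3}$, and set
$$\omega(s)=\frac{s^2}{1+s^2},\qquad\sigma(s)=\frac{s}{1+s^4},\qquad\eta=\frac{Q}{1+Q},\qquad Q=\prod_k(y_2-d_k)^2+|\zeta|^2,$$
$$\chi=\omega(y_1)\,\eta+\sigma(y_1)\beta(y_2)+\sum_j\sigma(\zeta_j)\gamma_j(y_2),\qquad\phi=\frac{y_1^4}{12}-\frac{y_2^2}{2}+\frac{|\zeta|^2}{2}+\eps\chi .$$
The first and second derivatives of $\chi$ are bounded. Since $|\omega''(s)-2|+|\sigma''(s)|\le Cs^2$ and $|\omega'(s)|\le C|s|$, we also have
$$\chi_{y_1y_1}\ge2\eta-Cy_1^2,\qquad|\chi_{y_1\zeta}|\le C|y_1| .$$
So we can fix $\eps>0$ small enough that, everywhere,
$$\phi_{y_2y_2}\le-\tfrac12,\qquad D^2\phi(\hat v,\hat v)\ge\big(\tfrac12y_1^2+2\eps\eta\big)v_1^2+\tfrac12|v'|^2\quad\text{for all }\hat v=(v_1,0,v').$$

For $t\in\R$, let $G_t=\nabla(\phi+t\,y_1y_2)$, and let $R$ be the reflection which changes the sign of the second coordinate. For $v=(v_1,v_2,v')$, the mixed terms cancel in
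\begin{equation}\label{mono}
\la DG_t(y)v,Rv\ra=D^2\phi(\hat v,\hat v)-\phi_{y_2y_2}v_2^2\ \ge\ \big(\tfrac12y_1^2+2\eps\eta\big)v_1^2+\tfrac12\big(v_2^2+|v'|^2\big).
\end{equation}
For $v\ne0$ this is positive, unless $y$ is one of the points $y^k=(0,d_k,0)$ and $v$ is a multiple of $(1,0,0)$. Integrating (\ref{mono}) along segments shows that $G_t$ is injective. Moreover,
$$\la G_t(y),Ry\ra=\tfrac13y_1^4+y_2^2+|\zeta|^2+\eps\la\nabla\chi,Ry\ra\ge|y|^2-C(1+|y|),$$
with $C$ independent of $t$. Hence the analytic map $\Psi(y,t)=(G_t(y),t)$ is injective and proper. By invariance of domain, it is a homeomorphism of $\R^n$ onto itself.

At the point $y^k$ we have
$$DG_t(y^k)(1,0,0)=(0,\ t-\eps\tau_k,\ 0),\qquad G_t(y^k)=\big(\eps\beta(d_k)+td_k,\ -d_k,\ \eps g_k\big).$$
Together with (\ref{mono}), this shows that the critical points of $\Psi$ are exactly the points $(y^k,\eps\tau_k)$, and that their images are the points $p_k$.

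For $(\xi,t)\in\R^{n-1}\times\R$, define
$$u(\xi,t)=\la\xi,y\ra-\phi(y)-t\,y_1y_2,\qquad\text{where } y=G_t^{-1}(\xi).$$
This function is continuous on $\R^n$ and analytic away from the $p_k$, where
$$\nabla u=(y,-y_1y_2),\qquad D^2_\xi u=DG_t(y)^{-1}.$$
The expression for $\nabla u$ is continuous on $\R^n$, so $u\in C^1(\R^n)$. The gradient takes its values in a hypersurface and $D_\xi^2u$ is invertible, so $D^2u$ has rank $n-1$. Since $\det DG_t(y)\to0$ as $(\xi,t)\to p_k$, the Hessian is unbounded near $p_k$.

Finally, $\nabla u$ is constant on each line $t\mapsto\Psi(y,t)$. So the kernel of $D^2u$ along this line is spanned by its direction $(y_2,y_1,0,1)$. If $u$ were conical on an open set, infinitely many of these lines would pass through one point, contradicting the injectivity of $\Psi$. If $u$ were cylindrical on an open set, then $(y_1,y_2)$ would be constant on an open set of values of $y$, which is absurd.
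\end{proof}

We close with two questions which are not settled here. The first, raised in \cite{GN}, is to describe the solutions of (\ref{MA}) outside a union of convex sets of positive length. The second is to classify the isolated singularities of $\det D^2u=0$ for $n\ge3$. By Theorems \ref{sharp} and \ref{high}, cones and cylinders do not account for all solutions once the removed set may have positive length or the Hessian may have rank $n-1\geq2$.

\end{document}
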